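\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\R{{\mathbb{R}}}
\def\wf{\mathop{\mathrm{WF}}\nolimits}
\def\free{\mathrm{free}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\cR{{\mathcal R}}
\def\cH{{\mathcal H}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Singularities of solutions to Schr\"odinger equations on
asymptotically conic manifolds with potentials of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the wave front set of a solution to the Schr\"odinger equation
at the nontrapping points of an asymptotically conic manifold, in terms of the
initial state and the classical scattering map. The metric may approach the cone
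arbitrarily slowly, and the potential may be any symbol of size $o(r^2)$.
For metrics of long-range type we also treat potentials of size $O(r^2)$, through
caustics and for as long as the trajectory does not return from infinity, and we show
that the modified propagator is a Fourier integral operator in the sense of
H\"ormander. Finally, we find a necessary and sufficient condition on a long-range
potential for the short-range theorem of Ito and Nakamura to hold without a modifier.
The proofs rest on an exact conjugation that turns the problem into a semiclassical
one on a finite time interval.
\end{abstract}

\section{Introduction}

Let $M$ be a connected $n$-dimensional manifold which is the interior of a compact
manifold with boundary $\partial M$. We identify a neighborhood of infinity with
$M_\infty=(1,\infty)\times\partial M$, with coordinates $(r,\theta)$ and dual
variables $(\rho,\omega)$. A smooth function, or an $r$-dependent tensor on
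$\partial M$, belongs to $S^m$ if
$|\partial_r^k\partial_\theta^\alpha f|\le C_{k\alpha}r^{m-k}$ for $r\ge2$ in a fixed
finite atlas. The interpolation inequalities for derivatives on dyadic shells show that,
for $f\in S^m$,
\begin{align}
f=o(r^m)&\ \Longrightarrow\ (r\partial_r)^k\partial_\theta^\alpha f=o(r^m)
\quad\mbox{for all }k,\alpha,\label{int1}\\
f=O(r^{m'})&\ \Longrightarrow\ f\in S^{m'+\delta}\quad\mbox{for all }\delta>0.
\label{int2}
\end{align}

\begin{definition}
A Riemannian metric $g$ on $M$ is \textit{asymptotically conic} if on $M_\infty$
\[
g=(1+m^0)dr^2+2r\,m^1_j\,dr\,d\theta^j
+r^2(\gamma_{jk}+m^2_{jk})\,d\theta^jd\theta^k,
\]
where $\gamma$ is a metric on $\partial M$, $m^l\in S^0$, and $m^l\to0$ uniformly as
$r\to\infty$. It is of \textit{long-range type} if $m^l\in S^{-\mu}$, $l=0,1,2$, for some
$\mu>0$. It is of \textit{short-range type} if, in addition, $m^0\in S^{-1-\mu}$ and
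$m^1\in S^{-(1+\mu)/2}$.
\end{definition}

Throughout, $g$ is asymptotically conic, $V\in C^\infty(M;\R)\cap S^2$, and
\[
H=-\triangle_g+V\quad\mbox{on }\cH=L^2(M).
\]
Since $g$ is complete and $V\ge-Cr^2$ near infinity, $H$ is essentially self-adjoint on
$C_0^\infty(M)$ (see \cite{BMS}). The reference system is $H_0=-\partial_r^2$ on
$L^2(M_{\free})$, where $M_{\free}=\R\times\partial M$. We identify functions with
half-densities by means of the volumes of $g$ and of $dr^2+\gamma$. Pull-backs and
push-forwards act on half-densities, so they preserve $L^2$ norms.

Let $p(x,\xi)=|\xi|_g^2$. We write $\cT_\pm$ for the set of points of $T^*M$ whose
trajectory under $\exp sH_p$ does not tend to infinity as $s\to\pm\infty$. Let
$J\colon L^2(M_{\free})\to\cH$ be multiplication by a cutoff supported in $M_\infty$ and
equal to $1$ for large $r$. Ito and Nakamura \cite{IN1} proved the following. If $g$ is of
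short-range type, the limit
\begin{equation}
\cS^\circ_-(x_0,\xi^0)=\lim_{s\to-\infty}
(r-2s\rho,\theta,\rho,\omega)\bigl(\exp sH_p(x_0,\xi^0)\bigr)\label{data}
\end{equation}
exists locally uniformly on $T^*M\setminus\cT_-$. If also $V\in S^{1-\mu}$, then
\begin{equation}
(x_0,\xi^0)\in\wf(e^{-itH}u_0)\iff
\cS^\circ_-(x_0,\xi^0)\in\wf(e^{-itH_0}J^*u_0)\label{IN}
\end{equation}
for $t>0$, $u_0\in\cH$ and $(x_0,\xi^0)\notin\cT_-$.

We remove the short-range assumptions by modifying $J$, while keeping $H_0$.
Fix a large $R$, depending only on $g$, and let $\Sigma=\{r=R\}$. Let $\nu(\theta)$ be the
outward unit conormal of $\Sigma$ at $(R,\theta)$. For $k>0$ we define the
\textit{normal trajectories} and their action by
\[
(X,\Xi)(t,k,\theta)=\exp tH_{p+V}\bigl((R,\theta),k\nu(\theta)\bigr),\qquad
\Phi(t,k,\theta)=\int_0^t(p-V)(X,\Xi)\,dt'.
\]
We also set
\[
T_V=c_0\Bigl(\limsup_{r\to\infty}\,r^{-2}\sum_{k+|\alpha|\le2}
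\sup_\theta|(r\partial_r)^k\partial_\theta^\alpha V|\Bigr)^{-1/2}\in(0,\infty],
\]
where $c_0>0$ depends only on $g$. By (\ref{int1}), $T_V=\infty$ if $V=o(r^2)$.

Two facts are proved in Section~2. First, the geodesics normal to $\Sigma$ give
coordinates $(\tilde r,\tilde\theta)$ on $\{r\ge R\}$, where $\tilde r-R$ is the distance
to $\Sigma$ and $\tilde\theta$ is the foot point. In these coordinates the limit
(\ref{data}) always exists, and it defines a homogeneous symplectic diffeomorphism
\[
\cS_-\colon T^*M\setminus\cT_-\longrightarrow\{\rho<0\}\subset T^*M_{\free}.
\]
Second, $X(t,\cdot)$ is an embedding for large $k$ if $0<t<T_V$. For such $t$ we put,
with $k=(r-R)/2t$,
\[
\Psi_t(r,\theta)=X(t,k,\theta),\qquad \varphi_t(r,\theta)=\Phi(t,k,\theta)-tk^2,\qquad
J_tf=(\Psi_t)_*\bigl(e^{-i\varphi_t}jf\bigr).
\]
Here $j(r)$ is a real cutoff, equal to $1$ for large $r$ and supported where $\Psi_t$ is an
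embedding. If $g$ is exactly conic and $V=0$ near infinity, then $J_t=J$ up to the choice
of cutoff.

We denote by $\wf^\sigma$ the $H^\sigma$ wave front set, and set $\wf^\infty=\wf$.
Our main result is the following.

\begin{theorem}\label{main}
Let $g$ be asymptotically conic and $V\in S^2$. Let $0<t<T_V$; in particular, $t>0$ is
arbitrary if $V=o(r^2)$. Then for $u_0\in\cH$, $(x_0,\xi^0)\in T^*M\setminus\cT_-$ and
$\sigma\in\R\cup\{\infty\}$,
\[
(x_0,\xi^0)\in\wf^\sigma(e^{-itH}u_0)\iff
\cS_-(x_0,\xi^0)\in\wf^\sigma(e^{-itH_0}J_t^*u_0).
\]
\end{theorem}

\begin{theorem}\label{fio}
Let $g$ be of long-range type, $V\in S^2$ and $0<t<T_V$. Let $Q$ be a classical
pseudodifferential operator of order $0$ on $M_{\free}$, with compactly supported kernel
and essential support in $\{\rho<0\}$. Then $e^{-itH}J_te^{itH_0}Q$ is a Fourier integral
operator of order $0$, with amplitude of type $(1,0)$, associated with the homogeneous
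canonical transformation $\cS_-^{-1}$. It is elliptic wherever $Q$ is.
\end{theorem}

For a quadratic potential, $X(t,\cdot)$ may have caustics when $t\ge T_V$. To pass through
them we replace the values of $u_0$ along $X$ by its Gaussian averages. Let
$\langle x\rangle$ be a smooth positive function on $M$, equal to $r$ near infinity.
The injectivity radius at $x$ is at least $c\langle x\rangle$. Take a real
$\chi\in C_0^\infty((-c/2,c/2))$ equal to $1$ near $0$, and define
\begin{gather*}
E_{x,\xi}(\exp_xv)=\chi(|v|/\langle x\rangle)\,e^{i\xi(v)-|v|^2/2},\\
(W_tu_0)(r,\theta)=\int_0^\infty e^{-ik(r-R)+i\Phi}\,
(u_0,E_{X,-\Xi})_{\cH}\,k^{(n-1)/2}\,dk,
\end{gather*}
where $X,\Xi,\Phi$ are evaluated at $(t,k,\theta)$. The integral is the Fourier transform of
a polynomially bounded function, and so is a tempered distribution for every $t>0$.
Let $\pi\colon T^*M\to M$ be the projection. We say that $(x_0,\xi^0)$
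\textit{does not return up to time $t$} if, for some $c>0$ and all large $\lambda$,
\begin{equation}
\bigl\langle\pi\exp(-t'H_{p+V})(x_0,\lambda\xi^0)\bigr\rangle\ge c\lambda t',
\qquad 0\le t'\le t.\label{escape}
\end{equation}
This implies $(x_0,\xi^0)\notin\cT_-$, and is equivalent to it if $t<T_V$.

\begin{theorem}\label{caustic}
Let $g$ be of long-range type, $V\in S^2$ and $t>0$. Suppose that $(x_0,\xi^0)$ does not
return up to time $t$. Then for $u_0\in\cH$ and $\sigma\in\R\cup\{\infty\}$,
\[
(x_0,\xi^0)\in\wf^\sigma(e^{-itH}u_0)\iff\cS_-(x_0,\xi^0)\in\wf^\sigma(W_tu_0).
\]
\end{theorem}

The last result decides when the modifier can be dropped. Let
\[
\bar V(r,\theta)=\frac1r\int_2^rV(r',\theta)\,dr'.
\]

\begin{theorem}\label{sharp}
Let $g$ be of long-range type and $V\in S^{2-\mu}$ for some $\mu>0$. Suppose that the limit
(\ref{data}) exists locally uniformly in the original coordinates, as it does when $g$ is of
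short-range type. Fix $t>0$. Then (\ref{IN}) holds for all $u_0\in\cH$ and all
$(x_0,\xi^0)\notin\cT_-$ if and only if $|d\bar V|_g\to0$ as $r\to\infty$.
\end{theorem}

\noindent
{\bf Remarks 1.}\
Theorem \ref{main} needs no rate of decay. For instance, $m^l$ and $r^{-2}V$ may be of size
$1/\log\log r$, and the direction $\theta$ of a geodesic need not converge.

\noindent
{\bf 2.}\
The authors of \cite{IN1} expected, in their Remark~2, that the propagator composed with the
free evolution is a Fourier integral operator. Theorem \ref{fio} proves this for the modified
identification $J_t$, in the whole long-range class.

\noindent
{\bf 3.}\
Condition (\ref{escape}) can hold long after caustics have formed. For $V=x_1^2+2x_2^2$ on
$\R^2$ it holds for all $t$ if $\xi^0_1\xi^0_2\ne0$. It cannot be omitted. For $V=|x|^2$ on
$\R^n$ it holds exactly for $t<\pi/2$, and $e^{-i\pi H/2}u_0(x)$ is a nonzero multiple of
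$u_0(-x)$. Thus at $t=\pi/2$ the singularities of the solution are not determined by $u_0$ near
infinity. The same example shows that $o(r^2)$ cannot be replaced by $O(r^2)$ if
Theorem \ref{main} is to hold for all $t$. We prove nothing about trajectories that
have returned, and we have not optimized $c_0$.

\noindent
{\bf 4.}\
The nontrapping assumption is also necessary. Let $v\in\cH$ have as wave front set a single
ray in $\cT_-$, and let $u_0=e^{itH}v$. By Theorem \ref{main}, $e^{-itH_0}J_t^*u_0$ has no
singularity in $\{\rho<0\}$, although $e^{-itH}u_0$ is singular.

\noindent
{\bf 5.}\
Theorem \ref{sharp} contains the theorem of \cite{IN1}. If $V$ is radial, or if $V\in S^1$,
its condition is simply $V=o(r)$. It does not force $dV\to0$, as
$V=r(\log r)^{-1}\sin((\log r)^2)$ shows.

\medskip
Microlocal smoothing for variable coefficients goes back to Craig, Kappeler and Strauss
\cite{CKS}. Hassell and Wunsch \cite{HW} gave the first characterization of the singularities,
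for smooth scattering metrics, together with the Fourier integral structure of the propagator.
On $\R^n$, Nakamura treated short-range perturbations in \cite{N1}. In \cite{N2} he treated
metric perturbations of order $-\mu$ and potentials of order $2-\mu$, for any $\mu>0$, using
a modifier in momentum space. Horie and Nakamura \cite{HN} used a Dollard modifier for
$\mu>1/2$, and computed the shift of singularities caused by a potential homogeneous of
degree one. In the same Euclidean setting, Ito and Nakamura \cite{IN2} showed that the propagator
composed with the free one is a Fourier integral operator if $\mu=2$, and is one in a
generalized sense if $1<\mu<2$.

On manifolds with more general ends, Fukushima \cite{F} proved a sufficient condition for
regularity, with bounded potentials. Perturbed harmonic oscillators on $\R^n$ were studied by
Doi \cite{D}, Mao and Nakamura \cite{MN}, and Mao \cite{M}. These works use the exact
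oscillator as the reference, and they also describe the recurrence of singularities. Kato and
Ito \cite{KI1,KI2} gave criteria in terms of wave packets for the flat metric. To our knowledge,
the earlier characterizations with a variable metric all assume a power rate of decay, and
allow no quadratic growth other than that of a harmonic potential.

We use several known ideas. The operator $J_t$ is a modifier in position space of the type
introduced by Yafaev \cite{Y} for scattering as $t\to\infty$, and used on manifolds by Ito and
Skibsted \cite{IS}. Removing the quadratic oscillation at infinity is the idea of \cite{HW}.
Normal coordinates at infinity were constructed under power decay in \cite{B} and
\cite[Appendix A]{BM}. Superposing Gaussians along a Lagrangian manifold is a classical way to
pass caustics (see, e.g., \cite{K}). The main point here is that conjugation by the action and
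by the flow $X$, a version of the pseudoconformal transformation, removes the potential exactly.
What remains is the Laplacian of a time-dependent metric on a compact set, with coefficients
that are integrable in time.

Section~2 contains the classical estimates, and Section~3 the conjugation and a parametrix.
Theorems \ref{main} and \ref{fio} are proved in Section~4, Theorem \ref{caustic} in Section~5,
and Theorem \ref{sharp} in Section~6.

\section{Classical trajectories and scattering data}

Complex conjugation commutes with $H$ and $H_0$, and acts on wave front sets by
$(x,\xi)\mapsto(x,-\xi)$. We may therefore reverse time. From now on we work with outgoing
trajectories and with the limit $\cS_+$ as $s\to+\infty$.

For $h\ge0$ and $y=(\kappa,\theta)$ we set
\[
(X_h,\Xi_h)(s,y)=\exp sH_{p+h^2V}\bigl((R,\theta),\kappa\nu(\theta)\bigr),\qquad
\Phi_h=\int_0^s(p-h^2V)\,ds'.
\]
Then $(X,\Xi,\Phi)(hs,\kappa/h,\theta)=(X_h,h^{-1}\Xi_h,h^{-1}\Phi_h)(s,y)$ for $h>0$.
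We consider $0\le s\le t/h$, which means all $s\ge0$ if $h=0$. Along these trajectories
we use the variables
\begin{gather*}
\ell=R+2s,\qquad\tau=\log(\ell/R),\qquad q=r/\ell,\qquad v=\omega/\ell,\\
Y=(q,\theta),\qquad Z=(\rho-q,v).
\end{gather*}
We embed $\partial M$ in a Euclidean space and identify $T^*\partial M$ with $T\partial M$ by
$\gamma$. Thus $Y$ and $Z$ are vectors, which we also write $Y_h$, $Z_h$.

\begin{lemma}\label{flow}
One can choose $\beta>0$, $R\ge4$, $c_0>0$ and $s_1>0$ so that the following holds for
$0<t<T_V$, all sufficiently small $h\ge0$, $0\le s\le t/h$ and
$y\in I\times\partial M$, where $I=[1-\beta,1+\beta]$.
\begin{enumerate}
\item $|q-1|+|Z|\le1/4$. If $\kappa=1$, then $|q-1|\le\beta/10$.
\item $\partial_y^\alpha(Y,Z)=O(\ell^\delta)$ for all $\alpha$ and all $\delta>0$.
\item For $s\ge s_1$, the map $y\mapsto Y$ is an embedding of $I\times\partial M$.
All derivatives of its inverse are $O(\ell^\delta)$ for all $\delta>0$.
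\item If $g$ is of long-range type, one may take $\delta=0$ in 2 and 3, and
$\partial_y^\alpha(Y_h-Y_0)=O(h^2\ell^2)$. If moreover $m^l\in S^{-\mu}$ and
$V\in S^{2-\mu}$ with $0<\mu<1/2$, then $|Z|+|dY/d\tau|\le C\ell^{-\mu}$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
Write
\[
P=(p+h^2V)(\ell q,\theta,\rho,\ell v)=\rho^2+q^{-2}|v|^2+P_1.
\]
With $'=d/d\tau$, the Hamilton equations are
\[
q'=\tfrac12\partial_\rho P-q,\qquad\theta'=\tfrac12\partial_vP,\qquad
\rho'=-\tfrac12\partial_qP,\qquad v'=-\tfrac12\partial_\theta P-v.
\]
They have the form
\begin{equation}
Y'=B(Y)Z+f_1(\tau,Y,Z),\qquad Z'=-Z+B_2(Y)(Z,Z)+f_2(\tau,Y,Z).\label{ode}
\end{equation}
Here $B(Y)Z=(\rho-q,q^{-2}v)$, $B_2$ is quadratic in $Z$, and $f_1,f_2$ come from $P_1$.
Using a tubular neighborhood of $\partial M$, we extend the coefficients to a compact convex
set containing $\{1/2\le q\le2,\ |Z|\le1\}$. Let $b\ge1$ bound $\|B\|$ on this set, and put
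\[
e_N(\tau)=\|P_1(\tau)\|_{C^{N+1}}+\|(f_1,f_2)(\tau)\|_{C^N}.
\]

The contribution of the metric to $e_N$ tends to $0$ as $\ell\to\infty$, by (\ref{int1}).
It is $O(\ell^{-\mu})$ in the long-range case. The contribution of $V$ is $O(h^2\ell^2)$,
and its integral in $\tau$ is bounded because $h\ell\le hR+2t$. Hence
\begin{equation}
\Lambda_N(\tau):=\exp\int_0^\tau e_N\,d\tau'=O(\ell^\delta)\quad\mbox{for all }\delta>0,
\label{Lam}
\end{equation}
and $\Lambda_N$ is bounded in the long-range case. Moreover, given $\eps>0$, we have
$e_1\le\eps$ if $R$ is large, $c_0$ is small, $t<T_V$, and $h$ is small enough. Below we
choose a time $\tau_1$, then $\beta$, and then $\eps\ll\beta$. This fixes $R$ and $c_0$.
At $\tau=0$ we have $q=1$, $v=0$, and $\rho=\kappa+O(\eps)$ in $C^1$.

\smallskip\noindent
\textit{1.} While $|Z|$ is small and $q\in[1/2,2]$, (\ref{ode}) gives
\begin{equation}
|Z|'\le-\tfrac12|Z|+e_0.\label{Z}
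\end{equation}
So $|Z|\le C(|\kappa-1|+\eps)$. Conservation of energy, $P=\kappa^2+O(\eps)$, gives the same
bound for $|\rho-1|$, and hence for $|q-1|$. By continuity these bounds hold on the whole
interval, and assertion 1 follows. By (\ref{Z}), the function $e=|Z|+e_1$ satisfies
\[
e\le C\beta,\qquad \int_0^\tau e\,d\tau'\le C+C\log\Lambda_1.
\]

\smallskip\noindent
\textit{2.} Let $(Y_\alpha,Z_\alpha)=\partial_y^\alpha(Y,Z)$ and $\Lambda=\Lambda_N$, where
$|\alpha|\le N$. We show by induction on $|\alpha|$ that
\begin{equation}
|Y_\alpha|+|Z_\alpha|+\int_0^\tau|Z_\alpha|\,d\tau'\le C\Lambda^C.\label{ind}
\end{equation}
Put $n_\alpha=|Y_\alpha|+(b+1)|Z_\alpha|$. Differentiating (\ref{ode}), we find
\[
Y_\alpha'=B(Y)Z_\alpha+O(e)n_\alpha+F_1,\qquad Z_\alpha'=-Z_\alpha+O(e)n_\alpha+F_2.
\]
The $F_i$ are sums of products of derivatives of $(Y,Z)$ of order less than $|\alpha|$.
Each product contains $Z$, a derivative of $Z$, or a derivative of $f_i$ as a factor.
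So $\int_0^\tau|F_i|\le C\Lambda^C$ by the induction hypothesis. Since
\[
n_\alpha'+|Z_\alpha|\le Ce\,n_\alpha+C(|F_1|+|F_2|),
\]
Gronwall's inequality proves (\ref{ind}). Assertion 2 follows from (\ref{Lam}).

\smallskip\noindent
\textit{3.} Let $\Delta Y$, $\Delta Z$ be the differences of two solutions whose parameters
differ by $\Delta y\ne0$. Let $e$ now be the sum of their two functions $e$. Then
\[
\Delta Y'=B(Y)\Delta Z+O(e)(|\Delta Y|+|\Delta Z|),\qquad
\Delta Z'=-\Delta Z+O(e)(|\Delta Y|+|\Delta Z|).
\]
On a fixed interval $[0,\tau_1]$ it follows that, up to errors $O(\beta|\Delta y|)$,
\[
\Delta Y=\bigl((1-e^{-\tau})\Delta\kappa,\Delta\theta\bigr),\qquad
\Delta Z=(e^{-\tau}\Delta\kappa,0).
\]
Choose $\tau_1$ large and then $\beta$ small, so that at $\tau_1$ we have
$|\Delta Y|\ge|\Delta y|/2$ and $m:=|\Delta Z|/|\Delta Y|\le1/(4b)$. As long as $m\le1/(2b)$,
\[
m'\le-m+bm^2+Ce\le-m/2+Ce,\qquad(\log|\Delta Y|)'\ge-bm-Ce.
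\]
For small $\beta$, the first inequality keeps $m\le1/(2b)$ and gives $\int m\le C+C\int e$.
The second then gives $|\Delta Y|\ge C^{-1}\Lambda_1^{-C}|\Delta y|$ for $\tau\ge\tau_1$.
Together with assertion 2, this proves assertion 3.

\smallskip\noindent
\textit{4.} We may take $\delta=0$ because $\Lambda_N$ is bounded. Next fix $s$, and regard
$\lambda=h^2\ell(s)^2$ as a further bounded parameter of (\ref{ode}) on $[0,\tau(s)]$.
The $f_i$ are affine in $\lambda$. At time $\tau'$, $\partial_\lambda f_i$ is
$O(e^{2(\tau'-\tau(s))})$ in every $C^N$, and this has bounded integral. So the proof of
(\ref{ind}) also bounds $\partial_\lambda\partial_y^\alpha Y$, which gives the estimate of
$Y_h-Y_0$. Under the last assumption $e_0\le C\ell^{-\mu}$, and we conclude by (\ref{Z})
and (\ref{ode}).
\hfill$\square$

\medskip
Taking $h=1/k$ and $\kappa=1$, we see that for large $k$ the $r$-coordinate of $X(t,k,\theta)$
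is $(R+2tk)q$ with $|q-1|\le\beta/10$. If $X(t,k,\theta)=X(t,k',\theta')$ with $k,k'$ large,
then $k'/k\in I$, and assertion 3 gives $(k,\theta)=(k',\theta')$. Thus $X(t,\cdot)$ is an
embedding for large $k$. Since it is proper, its image contains a neighborhood of infinity.

For $s\ge s_1$ we define a metric on $I\times\partial M$ and its Hamiltonian by
\[
g_{s,h}=X_h(s)^*g,\qquad G_{s,h}(y,\eta)=|\eta|^2_{g_{s,h}}.
\]
In the coordinates $Y$, the metric $\ell^{-2}g$ is uniformly positive and bounded in
$C^\infty$. So Lemma \ref{flow} gives, for all $\delta>0$ and with all derivatives in $y$,
\begin{equation}
g_{s,h}=O(s^{2+\delta}),\qquad g_{s,h}^{-1}=O(s^{-2+\delta}).\label{gs}
\end{equation}
In the long-range case it gives $\delta=0$ and $g_{s,h}^{-1}-g_{s,0}^{-1}=O(h^2)$.
Set $G_{s,h}=0$ for $s>t/h$. Then, on compact sets and for every $N$,
\begin{equation}
\int_{s_1}^\infty\|G_{s,h}-G_{s,0}\|_{C^N}\,ds=
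\begin{cases}o(1)&\mbox{in general,}\\ O(h)&\mbox{if $g$ is of long-range type.}\end{cases}
\label{conv}
\end{equation}
The first case is dominated convergence. In the second, the intervals $s\le t/h$ and
$s>t/h$ each contribute $O(h)$.

The Liouville form vanishes on the conormal bundle of $\Sigma$. Therefore
$\phi=\Phi_h\circ X_h(s)^{-1}$ satisfies
\begin{equation}
d\phi=\Xi_h,\qquad\partial_s\phi+|d\phi|_g^2+h^2V=0,\label{HJ}
\end{equation}
and $X_h$ is the flow of $2\nabla\phi$. In particular,
\[
(p+h^2V)(x,d\phi+\xi)+\partial_s\phi=2\xi(\nabla\phi)+p(x,\xi).
\]
It follows that the canonical transformation
\begin{equation}
{\mathcal L}_{s,h}(y,\eta)=\bigl(X_h(s,y),\ \Xi_h(s,y)+{}^t(d_yX_h)^{-1}\eta\bigr)\label{lens}
\end{equation}
takes the trajectories of $G_{s,h}$ to those of $p+h^2V$.

\begin{proposition}\label{scat}
The normal exponential map of $\Sigma$ is a diffeomorphism from $[R,\infty)\times\partial M$
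onto $\{r\ge R\}$. In the resulting coordinates the limit
\[
\cS_+=\lim_{s\to\infty}(r-2s\rho,\theta,\rho,\omega)\circ\exp sH_p
\]
exists on the open set $T^*M\setminus\cT_+$. It is a homogeneous symplectic diffeomorphism onto
$\{\rho>0\}$.
\end{proposition}
\textit{Proof.}
The normal geodesics are $X_0(s,1,\theta)$, with arc length parameter $\tilde r=R+2s$.
By the proof of Lemma \ref{flow}, their unit tangent is $\partial_r+O(\eps)$.
The curvature tensor of the exact cone is $O(r^{-2})$ and annihilates $\partial_r$.
So the curvature operator $K$ along these geodesics is $O(\eps\tilde r^{-2})$, if $R$ is large.

Let $A$ be the shape operator of the parallel hypersurfaces, and $D=\tilde rA-1$.
The Riccati equation $\nabla_{\tilde r}A+A^2+K=0$ becomes
\[
\tilde r\nabla_{\tilde r}D=-D-D^2-\tilde r^2K.
\]
Since $D=O(\eps)$ on $\Sigma$, we have $D=O(\eps)$ throughout, and there are no focal points.
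The exponential map is thus a proper local diffeomorphism into $\{r\ge R\}$, hence a covering.
It has one sheet, because $r$ increases along the geodesics and so each point of $\Sigma$ has
one preimage.

For the rest of the proof we use the new coordinates and drop the tildes. We have
\[
g=dr^2+g_r,\qquad p=\rho^2+a,\qquad a=|\omega|^2_{g_r},\qquad
\partial_ra\le-\frac{3a}{2r},
\]
where the inequality follows from $A\ge3/(4r)$. Also $g_{s,0}=4s^2d\kappa^2+g_{R+2s\kappa}$.
So (\ref{gs}) gives $g_r\in S^{2+\delta}$ and $g_r^{-1}\in S^{-2+\delta}$.

On a nontrapping trajectory, $\dot r=2\rho$ is positive at some point with $r>R$.
Since $\dot\rho=-\partial_ra\ge0$, we get $r\ge cs$ for large $s$. From
$\dot a=\dot r\,\partial_ra$ we obtain $a=O(r^{-3/2})$, and hence
$|\omega|^2=O(r^{1/2+\delta})$. Then $|\dot\theta|+|\dot\omega|=O(s^{-3/2+2\delta})$, so
$\theta$ and $\omega$ converge. It follows that $\dot\rho=O(s^{-3+\delta})$ and
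$\frac d{ds}(r-2s\rho)=O(s^{-2+\delta})$. Thus the limit exists, and it is clearly homogeneous.

Define the canonical transformation
\[
\cR(r,\theta,\rho,\omega)=(y,\eta),\qquad y=(\rho,\theta),\quad\eta=(R-r,\omega).
\]
In the present coordinates, ${\mathcal L}_{s,0}^{-1}$ is given by
\begin{equation}
y=\Bigl(\frac{r-R}{2s},\theta\Bigr),\qquad\eta=\bigl(R-(r-2s\rho),\omega\bigr).\label{lens0}
\end{equation}
So $\cR\cS_+$ is the limit, as $s\to\infty$, of the corresponding trajectory of $G_{s,0}$.
By homogeneity it suffices to consider limits with $\kappa=1$. All derivatives of $G_{s,0}$
are $O(s^{-3/2})$ on compact sets. Hence, for large $s_0$, its flow from $s_0$ to $\infty$ is a
symplectic diffeomorphism, $C^1$-close to the identity near any given point. In particular, each
prescribed limit is attained by exactly one trajectory. The remaining assertions follow.
\hfill$\square$

\medskip
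Let $(x_0,\xi^0)\notin\cT_+$ with $p(x_0,\xi^0)=1$, and put
\begin{equation}
(y_0,\eta^0)=\cR\cS_+(x_0,\xi^0).\label{y0}
\end{equation}
By (\ref{conv}) and (\ref{lens}), for a large $s_0$ and small $h$, the trajectory
${\mathcal L}_{s,h}^{-1}\exp sH_{p+h^2V}(x_0,\xi^0)$ stays near $(y_0,\eta^0)$ for
$s_0\le s\le t/h$. Moreover,
\begin{equation}
{\mathcal L}_{t/h,h}^{-1}\exp\bigl((t/h)H_{p+h^2V}\bigr)(x_0,\xi^0)\to(y_0,\eta^0)
\quad\mbox{as }h\to0.\label{end}
\end{equation}
Since $q\ge3/4$ along this trajectory, nontrapping implies (\ref{escape}) for $t<T_V$.
Conversely, (\ref{escape}) implies nontrapping, as we see by putting $t'=s/\lambda$ and letting
$\lambda\to\infty$.

\section{Microlocal structure of the propagator}

We use the standard semiclassical calculus with compactly supported amplitudes (see \cite{GS,Z}).
Amplitudes may depend on $h$, provided they stay bounded in $C^\infty$. Phases of
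$h$-Fourier integral operators may also depend on $h$, provided they converge in $C^\infty$
as $h\to0$. The canonical transformation is then understood to be that of the limit phase.
Composition and elliptic inversion hold uniformly for such families.

By a \textit{test operator at $z$} we mean an $h$-pseudodifferential operator with compactly
supported kernel and compact microsupport, which is elliptic at $z$. Recall that
$z\notin\wf^\sigma(f)$ if and only if
\begin{equation}
\int_0^1h^{-2\sigma-1}\|A_hf\|^2\,dh<\infty\label{test}
\end{equation}
for some test operator $A_h$ at $z$. In that case (\ref{test}) holds for every test operator
whose microsupport is close enough to $z$. For $\sigma=\infty$, (\ref{test}) is to be read as
$\|A_hf\|=O(h^\infty)$.

Let ${\mathcal M}_t$ be multiplication by $e^{i(r-R)^2/4t}$, and let
\[
\cF f(k,\theta)=(2\pi)^{-1/2}\int e^{-ik(r-R)}f(r,\theta)\,dr,\qquad
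w_h(\kappa,\theta)=h^{-1/2}w(\kappa/h,\theta).
\]
The semiclassical Fourier transform $\cF_hf=(\cF f)_h$ quantizes $\cR$. Hence, for $w$ in $L^2$
or polynomially bounded,
\begin{equation}
z\notin\wf^\sigma(\cF^{-1}w)\iff\int_0^1h^{-2\sigma-1}\|B_hw_h\|^2\,dh<\infty\label{test2}
\end{equation}
for some test operator $B_h$ at $\cR z$. The kernel of the free propagator gives
\begin{equation}
(e^{-itH_0}f)(R+2tk,\theta)=(2it)^{-1/2}e^{itk^2}(\cF{\mathcal M}_tf)(k,\theta).\label{free}
\end{equation}
Let $\bar J_t$ be the complex conjugate of $J_t$. By (\ref{free}),
\begin{equation}
\bar J_te^{-itH_0}=i^{-1/2}U(t)\cF{\mathcal M}_t,\qquad
U(t)w=X(t)_*\bigl(e^{i\Phi(t)}j(R+2tk)\,w\bigr).\label{JU}
\end{equation}
For $f$ supported in $I\times\partial M$ and $s\ge s_1$, we define the isometry
\[
U_h(s)f=X_h(s)_*\bigl(e^{i\Phi_h(s)/h}f\bigr).
\]
For small $h$ we have $(U(t)^*u)_h=U_h(t/h)^*u$ on $I\times\partial M$.

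\begin{lemma}\label{conj}
Let $L_{s,h}$ be $-\triangle_{g_{s,h}}$, acting on half-densities. Then
\[
(ih\partial_s-h^2H)\,U_h(s)=U_h(s)\,(ih\partial_s-h^2L_{s,h}).
\]
The coefficients of $L_{s,h}$, with all their derivatives in $y$, are $O(s^{-3/2})$.
\end{lemma}
\textit{Proof.}
By (\ref{HJ}), on functions we have
\[
e^{-i\phi/h}(ih\partial_s-h^2H)e^{i\phi/h}
=ih(\partial_s+2\nabla\phi\cdot\nabla+\triangle_g\phi)+h^2\triangle_g.
\]
On half-densities, $2\nabla\phi\cdot\nabla+\triangle_g\phi$ is the Lie derivative along
$2\nabla\phi$. So pulling back by $X_h(s)$ turns the operator in parentheses into $\partial_s$.
It also turns $-\triangle_g$ into $L_{s,h}$. In coordinates, with $d=(\det g_{s,h})^{1/4}$,
\[
L_{s,h}=-\partial_jg_{s,h}^{jk}\partial_k+d^{-1}\partial_j\bigl(g_{s,h}^{jk}\partial_kd\bigr).
\]
By (\ref{gs}), the derivatives of $\log d$ are $O(s^\delta)$ for all $\delta>0$, and the bound
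follows.
\hfill$\square$

\begin{proposition}\label{param}
Let $0<t<T_V$, and let $(x_0,\xi^0)$ and $(y_0,\eta^0)$ be as in (\ref{y0}). There is an
$h$-Fourier integral operator $F_h$ of order $0$, associated with $(\cR\cS_+)^{-1}$ and elliptic
at $(y_0,\eta^0)$, such that
\begin{equation}
e^{itH}U_h(t/h)B_h=F_hB_h+O(h^\infty)\quad\mbox{in operator norm}\label{par}
\end{equation}
for every $h$-pseudodifferential operator $B_h$ microlocalized close enough to $(y_0,\eta^0)$.
If $g$ is of long-range type, the phase of $F_h$ can be taken independent of $h$.
\end{proposition}
\textit{Proof.}
We work in a chart around $y_0$, on a small ball around $(y_0,\eta^0)$. Use $s^{-1/2}$ as the
time variable. By Lemma \ref{conj}, the equation $(ih\partial_s-h^2L_{s,h})f=0$ for
$s_0\le s\le t/h$ becomes a semiclassical Schr\"odinger equation on an interval of length at most
$s_0^{-1/2}$. Its coefficients are continuous in time and bounded with all derivatives in $y$.
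For a large fixed $s_0$, the usual short-time WKB construction therefore applies, uniformly in $h$.

It gives a solution $\psi_h(s,y,\eta)$ of
\[
\partial_s\psi_h+G_{s,h}(y,\partial_y\psi_h)=0,\qquad\psi_h|_{s=t/h}=y\cdot\eta,
\]
which is $C^2$-close to $y\cdot\eta$. The transport equations give an amplitude
$a(s,y,\eta;h)$, supported in the ball and elliptic along the trajectory ending at
$(y_0,\eta^0)$. We take its value at $s=t/h$ to be a cutoff equal to $1$ near that point.
Both $\psi_h$ and $a$ are bounded with all derivatives in $(y,\eta)$, and
\[
K_h(s)f(y)=(2\pi h)^{-n}\iint e^{i(\psi_h(s,y,\eta)-y'\cdot\eta)/h}
a(s,y,\eta;h)f(y')\,dy'd\eta
\]
satisfies
\[
(ih\partial_s-h^2L_{s,h})K_h(s)=O(h^\infty),\qquad K_h(t/h)B_h=B_h+O(h^\infty).
\]
The range of $U_h(s)K_h(s)$ lies in $C_0^\infty(M)$. By Lemma \ref{conj},
\[
\frac d{ds}\bigl(e^{ihsH}U_h(s)K_h(s)\bigr)=O(h^\infty).
\]
Integrating over $[s_0,t/h]$, we obtain (\ref{par}) with
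\[
F_h=e^{ihs_0H}\,U_h(s_0)K_h(s_0).
\]

By (\ref{conv}) and Gronwall's inequality, the flow of $G_{s,h}$ from $t/h$ to $s_0$ and its action
converge in $C^\infty$ to those of $G_{s,0}$ from $\infty$ to $s_0$. So $\psi_h(s_0)$ converges to
a generating function of the latter flow. At the fixed time $s_0$, $X_h$ and $\Phi_h$ are smooth
functions of $h^2$. Thus the phase of $U_h(s_0)K_h(s_0)$, namely
\begin{equation}
\Phi_h(s_0,y)+\psi_h(s_0,y,\eta)-y'\cdot\eta,\qquad y=X_h(s_0)^{-1}(x),\label{phase}
\end{equation}
converges in $C^\infty$. On a compact part of phase space, $e^{ihs_0H}$ is an elliptic
$h$-Fourier integral operator associated with $\exp(-s_0H_p)$, modulo $O(h^\infty)$. By
(\ref{lens}) and the proof of Proposition \ref{scat}, the composite canonical transformation is
$(\cR\cS_+)^{-1}$.

In the long-range case, (\ref{conv}) shows that (\ref{phase}) differs from its limit by $O(h)$ in
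$C^\infty$. The exponential of $i/h$ times this difference is then bounded in $C^\infty$, and we
absorb it into the amplitude.
\hfill$\square$

\section{Proof of Theorems \ref{main} and \ref{fio}}

\textit{Proof of Theorem \ref{main}.}
Put $u=\bar u_0$ and $w=U(t)^*u$. The operator ${\mathcal M}_t$ does not change wave front sets.
By time reversal and (\ref{JU}), we have to show that
\begin{equation}
(x_0,\xi^0)\in\wf^\sigma(e^{itH}u)\iff\cS_+(x_0,\xi^0)\in\wf^\sigma(\cF^{-1}w)\label{goal}
\end{equation}
for $(x_0,\xi^0)\notin\cT_+$. We may assume $p(x_0,\xi^0)=1$.

Let $B_h$ be a test operator at $(y_0,\eta^0)$ with small microsupport. The adjoint of (\ref{par})
gives
\[
B_hw_h=B_hU_h(t/h)^*u=B_hF_h^*e^{itH}u+O(h^\infty).
\]
Modulo $O(h^\infty)$, $A_h=F_hB_hF_h^*$ is a test operator at $(x_0,\xi^0)$, and its microsupport
shrinks to this point as that of $B_h$ shrinks. Since $F_h$ is elliptic on the microsupport of $B_h$,
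\[
C^{-1}\|B_hw_h\|-O(h^\infty)\le\|A_he^{itH}u\|\le C\|B_hw_h\|+O(h^\infty).
\]
Now (\ref{goal}) follows from (\ref{test}) and (\ref{test2}).
\hfill$\square$

\medskip\noindent
\textit{Proof of Theorem \ref{fio}.}
We reverse time, use (\ref{JU}), and absorb ${\mathcal M}_t$ into $Q$. It then suffices to study
$\Omega Q$, where $\Omega=e^{itH}U(t)\cF$ and $Q$ has essential support in $\{\rho>0\}$.
We note first that
\begin{equation}
\Omega\colon C_0^\infty(M_{\free})\to C^\infty(M)\quad\mbox{is continuous.}\label{smooth}
\end{equation}
Indeed, the derivatives of $\Phi$ and $X(t)^{-1}$ grow at most polynomially, by Lemma \ref{flow}.
So $U(t)\cF f$ decays rapidly with all its derivatives, and lies in the domain of every power of $H$.
This property is preserved by $e^{itH}$, and it implies smoothness.

By a partition of unity we may assume that $Q$ is microlocalized in a small cone around a point
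$\cS_+(x_0,\xi^0)$ with $\rho=1$. Let $h_j=(1+\eps)^{-j}$ with $\eps$ small, and insert a partition
of unity $\sum_j\chi_0(h_j\rho)$ in the symbol. Modulo a smoothing operator, $Q=\sum_jQ_j$, where
the $Q_j$ form a bounded family of $h_j$-pseudodifferential operators microlocalized near that point.
By Proposition \ref{param},
\[
\Omega Q_j=F_{h_j}\cF_{h_j}Q_j+O(h_j^\infty).
\]

Let $\Theta(x,z,\vartheta)$, $\vartheta\in\R^d\setminus0$, be a nondegenerate homogeneous phase
function that locally parametrizes the graph of $\cS_+^{-1}$. The operator $F_h\cF_h$ has an
$h$-independent phase that parametrizes the same graph. By the equivalence of phase functions,
$\Omega Q_j=\Omega_j+R_j$, where $\|R_j\|=O(h_j^\infty)$ and $\Omega_j$ has the kernel
\[
h_j^{-(n+d)/2}\int e^{i\Theta/h_j}a_j(x,z,\vartheta)\,d\vartheta
=\int e^{i\Theta}\,h_j^{(d-n)/2}a_j(x,z,h_j\vartheta)\,d\vartheta.
\]
The $a_j$ are bounded in $C^\infty$ and supported in a fixed compact set on which $\vartheta\ne0$.
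An additive constant in the phase only multiplies $a_j$ by a number of modulus one.
The sum of the amplitudes on the right is therefore a symbol in $S^{(n-d)/2}_{1,0}$. Hence
$F=\sum_j\Omega_j$ is a Fourier integral operator of order $0$ in the sense of
\cite[Chapter XXV]{H}, with compactly supported kernel.

Both $Q_j$ and $\Omega_j$ are $O(h_j^\infty)$ from $H^{-N}$ to $L^2$ on frequencies above $C/h_j$.
So $R_j=O(h_j^\infty)$ from $H^{-N}$ to $L^2$, and $R_\infty=\Omega Q-F$ is bounded from $H^{-N}$ to
$L^2(M)$ for every $N$. On the other hand, let $\chi_1\in C_0^\infty(M)$. By (\ref{smooth}), for
each $N$ there is $N'$ such that $\chi_1R_\infty\colon H^{N'}\to H^{2N}$ is bounded. Interpolating
with $\chi_1R_\infty\colon H^{-N'-2N}\to L^2$, we obtain $\chi_1R_\infty\colon H^{-N}\to H^N$.
Thus $R_\infty$ has a smooth kernel.

Finally, $\Omega^*\Omega=j(R+2tD_r)^2$, so $(\Omega Q)^*\Omega Q-Q^*Q$ is smoothing. Since
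$R_\infty$ is compact, so is $F^*F-Q^*Q$. Hence $F$ is elliptic wherever $Q$ is.
\hfill$\square$

\section{Proof of Theorem \ref{caustic}}

We reverse time, normalize $p(x_0,\xi^0)=1$, and put $u=\bar u_0$. Then
$\overline{W_tu_0}=(2\pi)^{1/2}\cF^{-1}w$, where
\[
w(k,\theta)=k^{(n-1)/2}\,(u,e^{i\Phi}E_{X,\Xi})_{\cH}.
\]
Fix $0<t_1<\min(t,T_V)$, and set $u_1=e^{i(t-t_1)H}u$ and $w^1=U(t_1)^*u_1$. Since
$e^{it_1H}u_1=e^{itH}u$, (\ref{goal}) at time $t_1$ describes the singularities of $e^{itH}u$ in
terms of $w^1$. By (\ref{test2}), it suffices to show that near $y_0$
\begin{equation}
w_h=C_hw_h^1+O(h^\infty),\label{red}
\end{equation}
with an $h$-pseudodifferential operator $C_h$ that is elliptic at $(y_0,\eta^0)$.

We pass to the coordinates $\hat x=(hr,\theta)$ on $\hat M=(0,\infty)\times\partial M$, and
multiply covectors by $h^2$. Then $\hat g=h^2g$ and $\hat V=h^2V$ are bounded in $C^\infty$ on
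compact subsets of $\hat M$, and $\hat g$ is uniformly positive there. The Schr\"odinger equation
becomes
\begin{equation}
i\hbar\partial_tu=(-\hbar^2\triangle_{\hat g}+\hat V)u,\qquad\hbar=h^2.\label{macro}
\end{equation}
Let $(\hat X,\hat\Xi)(t',y)$ be the normal trajectory with $k=\kappa/h$ in these variables. Its
action is $\hat\Phi=h^2\Phi$, and $d_y\hat\Phi=\hat\Xi\,d_y\hat X$. By assertion 4 of
Lemma \ref{flow}, at $t'=t_1$ the functions $\hat X$, $\hat X^{-1}$, $\hat\Xi$ and $d\hat\Phi$
are bounded in $C^\infty$.

\begin{lemma}
There is a neighborhood ${\mathcal U}$ of $y_0$ such that, for small $h$, $y\in{\mathcal U}$ and
$t_1\le t'\le t$, the points $(\hat X,\hat\Xi)(t',y)$ stay in a compact subset of $T^*\hat M$.
All their derivatives in $y$ are bounded.
\end{lemma}
\textit{Proof.}
Consider the trajectory of $(x_0,\xi^0/h)$ in the new variables. By (\ref{lens}) and (\ref{end}),
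at time $t_1$ it is at distance $o(1)$ from $(\hat X,\hat\Xi)(t_1,y_0)$. On $[t_1,t]$ we have
$hr\ge ct_1$, by (\ref{escape}). Conservation of energy and the bound $|V|\le C\langle x\rangle^2$
show, by Gronwall's inequality, that $hr$ and the momentum are bounded above. So this trajectory
stays in a compact set. Near that set the Hamilton vector field is bounded in $C^\infty$, uniformly
in $h$. The lemma follows from the smooth dependence of solutions on their initial data.
\hfill$\square$

\medskip
We call a family of half-densities, depending on $h$ and on $y'\in{\mathcal U}$, a
\textit{packet at $(x_*,\xi_*)$} if in a chart, for each $N$, it equals
\begin{equation}
h^{-n/2}e^{i\xi_*\cdot(x-x_*)/h^2}\chi_0(x-x_*)\sum_{j<N}h^jP_j(v)\,e^{i\Gamma v\cdot v/2},
\qquad v=\frac{x-x_*}h,\label{packet}
\end{equation}
up to $O(h^N)$ in $L^2$. Here $\chi_0$ is a cutoff equal to $1$ near $0$, $\Gamma$ is a symmetric
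matrix with $\mathrm{Im}\,\Gamma\ge c>0$, and each $P_j$ is a polynomial of bounded degree.
The polynomial $P_0$ is a constant with $|P_0|\ge c$. All these data may depend on $(h,y')$, and
they are bounded with all derivatives in $y'$. We use two properties.

\smallskip\noindent
(a) Packets are preserved by diffeomorphisms, and by multiplication by
$e^{i(f(x)-f(x_*))/h^2}$ with $f$ real. We assume here that the diffeomorphisms, their inverses
and $df$ are bounded in $C^\infty$. The center moves by the corresponding canonical
transformation. This follows from Taylor's formula in $v$.

\smallskip\noindent
(b) Consider a trajectory that stays in a compact subset of $T^*\hat M$ for a bounded time.
The evolution (\ref{macro}) takes $e^{i\hat\Phi/h^2}$ times a packet at one of its points to
$e^{i\hat\Phi/h^2}$ times a packet at the other, where $\hat\Phi$ is the action at the respective
point. This is the propagation theorem for coherent states \cite{Ha,CR}. We recall why it is uniform
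in our setting. In a chart, factoring out the phases reduces (\ref{macro}) to
\[
i\partial_tf=(Q_2+hQ_3+h^2Q_4+\cdots)f
\]
for the profile $f(t,v)$. Here $Q_2$ is the Weyl quantization of a real quadratic form, and the $Q_j$
are differential operators with polynomial coefficients. These coefficients are derivatives of
$\hat g$ and $\hat V$ along the trajectory. The propagator of $Q_2$ preserves Gaussians with
polynomial factors, so the equation is solved in this class to any order. Duhamel's formula bounds
the error, and (a) allows a finite number of changes of chart.

\smallskip
By (a), applied to the exponential map of $\hat g$, the function $E_{X,\Xi}$ is a packet at
$(\hat X,\hat\Xi)(t,y')$. By (b), $e^{i(t-t_1)H}e^{i\Phi}E_{X,\Xi}$ is
$e^{i\hat\Phi(t_1,y')/h^2}$ times a packet at $(\hat X,\hat\Xi)(t_1,y')$. Now
\[
U_h(t_1/h)f=\hat X(t_1)_*\bigl(e^{i\hat\Phi(t_1)/h^2}f\bigr),\qquad
d\hat\Phi=\hat\Xi\,d\hat X.
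\]
Using (a) again, we conclude that
\[
e^{i(t-t_1)H}e^{i\Phi}E_{X,\Xi}=U_h(t_1/h)f_{y'}+O(h^\infty),
\]
where $f_{y'}$ is a packet at $(y',0)$ on $I\times\partial M$. Summing (\ref{packet})
asymptotically, we may write $f_{y'}(y)=h^{-n/2}\chi_0(y-y')f(y',(y-y')/h;h)$. Here $f$ is smooth
in $y'$ and Schwartz in the second variable, uniformly in $h$. For
$y'=(\kappa',\theta')\in{\mathcal U}$ we obtain
\[
w_h(y')=\kappa'^{(n-1)/2}h^{-n}\int\chi_0(y-y')\,
\overline{f\bigl(y',(y-y')/h;h\bigr)}\,w^1_h(y)\,dy+O(h^\infty).
\]
The integral is an $h$-pseudodifferential operator applied to $w_h^1$. Its symbol is
\[
\kappa'^{(n-1)/2}\,\bar P_0\int e^{iv\cdot\eta-i\bar\Gamma v\cdot v/2}\,dv+O(h).
\]
The leading term is a Gaussian in $\eta$, and is bounded away from zero on compact sets.
This proves (\ref{red}), and hence the theorem.
\hfill$\square$

\section{Proof of Theorem \ref{sharp}}

In this section $(r,\theta)$ are the original coordinates. We may assume $m^l\in S^{-\mu}$ and
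$V\in S^{2-\mu}$ with $0<\mu<1/2$. For $0\le\lambda\le1$, let $\phi_\lambda$ be the function
$\Phi(t)\circ X(t)^{-1}$ constructed for the potential $\lambda V$. It is defined near infinity.
Lemma \ref{flow} holds uniformly in $\lambda$, and $d\phi_\lambda=\Xi$, so $\phi_\lambda\in S^2$.
We set $\Theta=\phi_1-\phi_0$. The theorem follows from the next two lemmas.

\begin{lemma}
$|d\Theta|_g\to0$ at infinity if and only if $|d\bar V|_g\to0$ at infinity.
\end{lemma}
\textit{Proof.}
Suppose $V\in S^m$ with $1\le m\le2-\mu$. The initial momentum is conormal to $\Sigma$, so the first
variation of the action is
\[
\partial_\lambda\phi_\lambda(x)=-h\int_0^{t/h}V\bigl(\ell q(s),\theta(s)\bigr)\,ds.
\]
The integral is taken along the normal trajectory that ends at $x$, and $h=1/k$ is comparable to
$1/r(x)$. By assertion 4 of Lemma \ref{flow}, $(q(s),\theta(s))$ differs from its final value
$(q_*,\theta_*)$ by $O(\ell^{-\mu})$. Replacing it by this value changes the right-hand side by
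$O(r^{m-\mu})$. The result is
\[
-\frac t{r-Rq_*}\int_{Rq_*}^rV(r',\theta_*)\,dr'=-t\bar V(x)+O(r^{m-1}).
\]
Integrating in $\lambda$ and using (\ref{int2}), we obtain
\begin{equation}
V\in S^m\ \Longrightarrow\ \Theta+t\bar V\in S^{m-\mu/2}.\label{boot}
\end{equation}

Since $V=\partial_r(r\bar V)$, we have $V\in S^m$ if and only if $\bar V\in S^m$. Put
$m_0=1+\mu/4$. If $d\bar V\to0$, then $\bar V=O(r)$, and so $V\in S^{m_0}$ by (\ref{int2}).
If $d\Theta\to0$, then $\Theta\in S^{m_0}$, and finitely many applications of (\ref{boot}) again give
$V\in S^{m_0}$. In both cases (\ref{boot}) with $m=m_0$ shows that $d(\Theta+t\bar V)\to0$.
\hfill$\square$

\begin{lemma}
The equivalence (\ref{IN}) holds for all $u_0$ and all $(x_0,\xi^0)\notin\cT_-$ if and only if
$|d\Theta|_g\to0$ at infinity.
\end{lemma}
\textit{Proof.}
We reverse time and let $w=U(t)^*u$. By (\ref{free}), $e^{itH_0}J^*u$ has the same wave front set as
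$\cF^{-1}w^\circ$, where
\[
w^\circ(k,\theta)=(2t)^{1/2}e^{-itk^2}(J^*u)(R+2tk,\theta).
\]
Put $X^\circ_h(\kappa,\theta)=(R+2t\kappa/h,\theta)$. Near $\{\kappa=1\}$ we have
\begin{equation}
w^\circ_h=e^{i\psi_h^1/h}(N_h^1)_*w_h,\label{ww}
\end{equation}
where, for the potential $\lambda V$,
\[
N_h^\lambda=(X_h^\circ)^{-1}\circ X_h(t/h),\qquad
\psi_h^\lambda=h\Bigl(\phi_\lambda-\frac{(r-R)^2}{4t}\Bigr)\circ X_h^\circ.
\]
By assertion 4 of Lemma \ref{flow}, $N_h^\lambda$ converges in $C^\infty$ to
$N=\lim_{s\to\infty}Y_0(s)$, for every $\lambda$. By conservation of energy, $N$ preserves $\kappa$.
It is a diffeomorphism of $I\times\partial M$, by assertion 3.

A direct computation gives
\begin{equation}
d\psi_h^\lambda\circ N_h^\lambda=\bigl(R-(r-2s\rho),\omega\bigr)=\ell Z+O(1),\label{dpsi}
\end{equation}
evaluated on the normal trajectory at $s=t/h$. So $h\,d\psi^1_h$ is bounded in $C^\infty$ and tends
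to $0$ uniformly. By interpolation it tends to $0$ in $C^\infty$.

For $\lambda=0$, (\ref{dpsi}) and the hypothesis on (\ref{data}) show that $d\psi_h^0$ converges
uniformly near $\{\kappa=1\}$ to a continuous $1$-form $\alpha$. The map
\[
(y,\eta)\mapsto\bigl(N_h^0y,\ {}^t(dN_h^0)^{-1}\eta+d\psi_h^0(N_h^0y)\bigr)
\]
takes the variables (\ref{lens0}) at $s=t/h$, formed in the normal coordinates, to the same
variables formed in the original coordinates. Letting $h\to0$ along a geodesic, we obtain
\[
\cR\cS_+^\circ={\mathcal C}\circ\cR\cS_+,\qquad
{\mathcal C}(y,\eta)=\bigl(Ny,\ {}^t(dN)^{-1}\eta+\alpha(Ny)\bigr).
\]
In view of (\ref{goal}), the equivalence (\ref{IN}) therefore says that, over $\{\kappa=1\}$,
\begin{equation}
\cR\wf(\cF^{-1}w^\circ)={\mathcal C}\bigl(\cR\wf(\cF^{-1}w)\bigr).\label{equiv}
\end{equation}
We note also that $|d\psi_h^1-d\psi_h^0|$ is comparable to $|d\Theta|_g\circ X^\circ_h$.

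Suppose $d\Theta\to0$. Then $d\psi_h^1\to\alpha$ uniformly. By interpolation, all derivatives of
$d\psi_h^1$ are $O(h^{-1/2})$. Let $\chi_0$ be a cutoff, and let $\eta-\eta'$ stay away from the
values of $\alpha$ on its support. Each integration by parts in
\[
\int e^{i(y\cdot(\eta'-\eta)+\psi_h^1(y))/h}\chi_0(y)\,dy
\]
gains at least a factor $h^{1/2}$, so the integral is $O(h^\infty\langle\eta-\eta'\rangle^{-\infty})$.
Thus multiplication by $e^{\pm i\psi_h^1/h}$ shifts the semiclassical wave front set by $\pm\alpha$.
Now (\ref{equiv}) follows from (\ref{ww}) and (\ref{test2}).

Suppose instead that $d\Theta\not\to0$. Then there are $\eps>0$, a sequence $h_j\to0$ with
$h_{j+1}\le h_j^2$, and points $y_j=(1,\theta_j)\to y_*$, such that
$\eta_j=d\psi^1_{h_j}(y_j)$ satisfies $|\eta_j-\alpha(y_*)|\ge5\eps$. Take a Schwartz function $f$
on $\R^n$ with $\|f\|=1$ and with Fourier transform supported in $\{|\eta|\le\eps\}$. Let $\chi_0$ be
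a cutoff with small support, equal to $1$ near $y_*$, and set
\[
f_j(y)=\chi_0(y)\,h_j^{-n/2}f\bigl((y-y_j)/h_j\bigr)\,e^{i\eta_j\cdot(y-y_j)/h_j}.
\]
Define $u\in\cH$, supported near infinity, by
\[
w^\circ(k,\theta)=\sum_{j\ge j_0}j^{-1}h_j^{1/2}f_j(h_jk,\theta).
\]
For large $j_0$ the terms have disjoint supports.

Up to $O(h_j^\infty)$, $f_j$ is concentrated at $y_j$, and its $h_j$-Fourier transform is
concentrated in $\{|\eta-\eta_j|\le\eps\}$. A test operator supported near $\kappa=1$ sees the $j$-th
term only if $h/h_j$ is close to $1$. So by (\ref{test2}), the left-hand side of (\ref{equiv}) does
not meet
\[
{\mathcal K}=\{(y_*,\eta);\ |\eta-\alpha(y_*)|\le\eps\}.
\]
On the other hand, the second derivatives of $\psi_h^1$ are $o(1/h)$. By Taylor's formula and
dominated convergence,
\[
e^{-i\psi^1_{h_j}/h_j}f_j=c_j\,h_j^{-n/2}f\bigl((y-y_j)/h_j\bigr)+o(1)\quad\mbox{in }L^2,
\qquad|c_j|=1.
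\]
Let $B_h$ be microlocally equal to the identity near ${\mathcal C}^{-1}{\mathcal K}$. Then
(\ref{ww}) gives $\|B_{h_j}w_{h_j}\|\ge1/(2j)$ for large $j$, and this is not $O(h_j^\infty)$.
Since ${\mathcal C}^{-1}{\mathcal K}$ is compact, it must meet $\cR\wf(\cF^{-1}w)$.
Hence (\ref{equiv}) fails for this $u$.
\hfill$\square$

\end{document}
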